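\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\PT{$\cal{PT}$}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\wrat}{w_{\mathrm{rat}}}
\newcommand{\low}[1]{[\![#1]\!]}

\begin{document}
\title{Non-rational rogue waves in the parity-time-symmetric nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Yang derived rational rogue waves of the nonlocal parity-time-symmetric nonlinear Schr\"odinger equation and conjectured that the equation has no other rogue waves. We embed each of their solutions in an infinite-dimensional family, given by a Fredholm series whose parameter is a measure of arbitrary size. We determine exactly which measures give solutions that return to the constant background uniformly in all directions of space-time. Every nonzero measure gives a non-rational solution, so the conjecture fails when rogue waves are defined by their boundary conditions. There are nonsingular rogue waves with every decay exponent in $(0,1/2]$, and with every height above the background. We also prove that the new formula contains all nonsingular rogue waves whose profile has a bounded, rapidly decreasing, one-sided Fourier transform.
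\end{abstract}

\maketitle

\section{Introduction}
A rogue wave is a disturbance of a constant background that is localized in both space and time \cite{Akhmediev}. Its prototype is Peregrine's rational solution of the nonlinear Schr\"odinger (NLS) equation \cite{Peregrine}, whose higher-order versions can be written as Gram determinants \cite{OY}. Their large-order limits are transcendental, but live on a zero background \cite{BLM}. One may therefore ask whether localization on a nonzero background forces a solution to be rational.

We study this question for the nonlocal parity-time (\PT) symmetric NLS equation of Ablowitz and Musslimani \cite{AM},
\begin{equation}\label{PTNLS}
\ii u_t(x,t)=u_{xx}(x,t)+2u^2(x,t)u^*(-x,t).
\end{equation}
Yang and Yang obtained three families of rational rogue waves for it by Darboux transformation \cite{YY1}. They then found a much larger rational class by Kadomtsev--Petviashvili reduction, and conjectured that it contains all rogue waves of the equation \cite{YY2}. The patterns of these waves have since been related to Adler--Moser polynomials \cite{Wang}. Solitons and breathers on the same background are known in determinant form \cite{Feng,Zhang}, but they are not localized in both variables. Continuous spectrum has been treated by inverse scattering \cite{ALM}. For the compactly supported perturbations studied in \cite{RS}, the long-time state consists of direction-dependent plane waves and a modulated elliptic wave. To our knowledge, all rogue waves of Eq.~(\ref{PTNLS}) on a constant background in the literature are rational and depend on finitely many parameters.

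In this paper, we add an arbitrary function, or more generally a measure, to the parameters of every solution in \cite{YY2}. We give a necessary and sufficient condition for the result to be a rogue wave, determine its far field, and prove a completeness theorem for one-sided profiles. The mechanism is nonlocal: if $u$ contains only non-negative wave numbers, then so does $u^*(-x,t)$. Interactions between stable modes with wave numbers $k\ge2$ can then never reach the unstable band $0<k<2$.

Several ingredients are borrowed. One-sided potentials go back to Gasymov \cite{Gasymov}. They were used for Eq.~(\ref{PTNLS}) on the zero background by Chen, Lu and Wang \cite{CLW}, who obtained global solutions in spaces of generalized functions. Passing from soliton determinants to Fredholm determinants is classical \cite{Poppe}, and our algebraic starting point is the Gram determinant of \cite{OY,YY2}.

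\section{General rogue wave solutions}
Write $X=(x,t)$, $u=e^{-2\ii t}w$ and $\bar w(x,t)=w^*(-x,t)$. Then Eq.~(\ref{PTNLS}) becomes
\begin{equation}\label{weq}
\ii w_t=w_{xx}+2(w\bar w-1)w .
\end{equation}
By a \emph{rogue wave} we mean a solution that satisfies the boundary condition of \cite{YY2} in its uniform sense,
\begin{equation}\label{BC}
w(X)\to1\quad\text{as } |X|\to\infty .
\end{equation}
As in \cite{YY2}, singularities are allowed in a bounded region. A rogue wave is \emph{nonsingular} if it is a classical solution on $\R^2$ and $w_x$ is bounded on every strip $|t|\le T$.

We first describe the rational data. Take non-negative integers with $N_1+N_2=M_1+M_2=N$, and set
\begin{equation*}
I=\{1,3,\dots,2N_1-1\}\cup\{0,2,\dots,2N_2-2\},\qquad
J=\{1,3,\dots,2M_1-1\}\cup\{0,2,\dots,2M_2-2\}.
\end{equation*}
For odd formal power series $\alpha(\kappa)$ and $\beta(\lambda)$, define
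\begin{equation}\label{gen}
\sum_{i,j\ge0}m^{(n)}_{ij}\kappa^i\lambda^j
=\sech\frac{\kappa-\lambda}{2}\,
e^{n(\kappa-\lambda)+x(\sinh\kappa+\sinh\lambda)-\ii t(\sinh2\kappa-\sinh2\lambda)+\alpha(\kappa)+\beta(\lambda)},
\end{equation}
\begin{equation}\label{sigma}
\sigma_n(X;\alpha,\beta)=\det_{i\in I,\,j\in J}\big(m^{(n)}_{ij}\big),\qquad \wrat=\frac{\sigma_1}{\sigma_0},
\end{equation}
with $\sigma_n=1$ when $N=0$. When $\alpha$ and $\beta$ have imaginary coefficients, the functions $\wrat$ are the rogue waves of \cite{YY2} (see Sec.~\ref{s:old}). The degree of $\sigma_n$ is $d=d_1+d_2$, where
\begin{equation*}
d_1=\tfrac12(N_1-N_2)(N_1-N_2+1),\qquad d_2=\tfrac12(M_1-M_2)(M_1-M_2+1).
\end{equation*}

Next we describe the continuous data. The dispersion relation of Eq.~(\ref{weq}) at $w=1$ is $\omega^2=k^2(k^2-4)$. We parametrize its real branch with $k\ge2$ by
\begin{equation*}
k(y)=2\cosh y,\qquad \omega(y)=2\sinh2y,\qquad \theta(y)=k(y)x+\omega(y)t,\qquad y\in\R .
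\end{equation*}
We also need the kernel and the parameter shifts
\begin{equation*}
K(y,y')=\frac{1}{2\cosh\frac{y+y'}{2}},\qquad z(y)=\frac{1+\ii e^y}{1-\ii e^y},
\end{equation*}
\begin{equation*}
\alpha^y(\kappa)=2\artanh\Big(z(y)\tanh\frac\kappa2\Big),\qquad
\beta^y(\lambda)=-2\artanh\Big(\frac{1}{z(y)}\tanh\frac\lambda2\Big).
\end{equation*}
A complex Borel measure $\mu$ on $\R$ is \emph{admissible} if
\begin{equation}\label{adm}
\int e^{c|y|}\,d|\mu|(y)<\infty\ \text{ for all } c>0,\qquad \mu(-E)=\mu(E)^*\ \text{ for all Borel sets } E .
\end{equation}
Its associated linear wave is
\begin{equation}\label{v}
v(X)=\int e^{y}e^{\ii\theta(y)}\,d\mu(y).
\end{equation}

\textbf{Theorem 1.} \emph{Let $\alpha,\beta$ have imaginary coefficients and let $\mu$ be admissible. For $n=0,\pm1$, put}
\begin{equation}\label{tau}
\tau_n(X)=\sum_{l=0}^\infty\frac{(-1)^l}{l!}\int_{\R^l}F_n(y_1,\dots,y_l;X)\prod_{j=1}^l(-e^{2y_j})^ne^{\ii\theta(y_j)}\,d\mu(y_j),
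\end{equation}
\emph{where the term $l=0$ is $\sigma_n(X;\alpha,\beta)$ and}
\begin{equation}\label{Fn}
F_n=\det_{1\le i,j\le l}\big(K(y_i,y_j)\big)\;\sigma_n\Big(X;\ \alpha+\sum_{j=1}^l\alpha^{y_j},\ \beta+\sum_{j=1}^l\beta^{y_j}\Big).
\end{equation}
\emph{The series converge to smooth functions on $\R^2$, and}
\begin{equation}\label{sol}
u=e^{-2\ii t}w,\qquad w=\frac{\tau_1}{\tau_0}
\end{equation}
\emph{solves Eq.~(\ref{PTNLS}) on the open dense set where $\tau_0\neq0$. Moreover:}
\begin{enumerate}
\item[(i)] \emph{The boundary condition (\ref{BC}) holds if and only if $v(X)\to0$ as $|X|\to\infty$. In that case $\tau_n/\sigma_0\to1$, so the zero set of $\tau_0$ is compact.}
\item[(ii)] \emph{Every absolutely continuous admissible measure gives a rogue wave.}
\item[(iii)] \emph{For fixed rational data, different measures give different solutions, and $w$ is rational only when $\mu=0$.}
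\end{enumerate}

The far field of these solutions is controlled by the quantity
\begin{equation*}
\varepsilon(X)=\sup_{y\in\R}\Big|\int_{(-\infty,y]}e^{\ii\theta(y')}\cosh 3y'\,d\mu(y')\Big| .
\end{equation*}

\textbf{Theorem 2.} \emph{For each solution in Theorem 1 there are positive constants $C,R_0,\varepsilon_0$ such that}
\begin{equation}\label{far}
|w-\wrat-v|\le C\varepsilon(X)\big(\varepsilon(X)+|X|^{-1}\big)
\end{equation}
\emph{whenever $|X|\ge R_0$ and $\varepsilon(X)\le\varepsilon_0$.}

The last theorem identifies the solutions with $N=0$ from their profile at one instant.

\textbf{Theorem 3.} \emph{Let}
\begin{equation}\label{w0}
w_0(x)=1+\int_0^\infty f(k)e^{\ii kx}\,dk,
\end{equation}
\emph{where $f$ is measurable and $(1+k)^mf(k)$ is bounded for every $m$.}
\begin{enumerate}
\item[(i)] \emph{If $f=0$ almost everywhere on $(0,2)$, then there is an absolutely continuous admissible $\mu$ whose rogue wave (\ref{sol}), with $N=0$, satisfies $\tau_0(x,0)\ne0$ and $w(x,0)=w_0(x)$ for all $x$.}
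\item[(ii)] \emph{If any nonsingular rogue wave has the profile $w_0$ at $t=0$, then $f=0$ almost everywhere on $(0,2)$, and this rogue wave is the one in (i).}
\end{enumerate}

\textbf{Remark 1.} No smallness is assumed on $\mu$ or $f$. Theorem 1 disproves the conjecture of \cite{YY2} as a statement about all solutions satisfying (\ref{BC}). The introduction of \cite{YY2} describes rogue waves as rational solutions, so the conjecture can also be read as a statement about rational solutions only. We make no claim about that narrower statement.

\textbf{Remark 2.} The leading part of $\sigma_0$ is a nonzero multiple of $(x-2\ii t)^{d_1}(x+2\ii t)^{d_2}$. By Theorem 1(i), the function $\tau_0$ of a rogue wave therefore has winding number $d_2-d_1$ on large circles. So if $d_1\neq d_2$, no choice of $\mu$ makes the rogue wave nonsingular.

\textbf{Remark 3.} Nonsingularity is needed in Theorem 3(ii). The rational wave $w=1+(x-2\ii t+\ii)^{-1}$ has $f(k)=-\ii e^{-k}$, and it collapses at $t=1/2$.

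The three theorems are proved in Sec.~\ref{s:der} and the appendices.

\section{Analysis of rogue waves}

\subsection{Rational rogue waves as special cases}\label{s:old}
When $\mu=0$ we have $\tau_n=\sigma_n$. To compare with \cite{YY2}, recall from \cite{OY} that the matrix elements used there have the generating function
\begin{equation*}
\frac{2a(\kappa)b(\lambda)}{e^\kappa+e^\lambda}\,e^{n(\kappa-\lambda)+(e^\kappa+e^\lambda-2)x-\ii(e^{2\kappa}-e^{2\lambda})t},
\qquad a(\kappa)=\sum_j a_j\kappa^j,\quad b(\lambda)=\sum_j b_j\lambda^j ,
\end{equation*}
with $a_0=b_0=1$. Let $\alpha$ be the odd part of $\ln a(\kappa)-\kappa/2$, and define $\beta$ from $b$ in the same way. This generating function then differs from (\ref{gen}) by an even series in $\kappa$ and an even series in $\lambda$, which do not change the determinant (Lemma 1 below). The parameter constraints of \cite{YY2} say that $e^\kappa a^*(-\kappa)/a(\kappa)$ and $e^\lambda b^*(-\lambda)/b(\lambda)$ are even, where the asterisk acts on coefficients. This means precisely that $\alpha$ and $\beta$ have imaginary coefficients. Thus $\mu=0$ gives the whole class of \cite{YY2}. An equivalent parametrization appears in \cite[Lemma 1]{Wang}.

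For example, $I=J=\{1\}$ and $\alpha=\beta=0$ give the Peregrine wave. Its extension (\ref{tau}) has
\begin{equation*}
F_n=\det\big(K(y_i,y_j)\big)\bigg[\Big(x-2\ii t+n+\sum_jz(y_j)\Big)\Big(x+2\ii t-n-\sum_j\frac1{z(y_j)}\Big)+\frac14\bigg].
\end{equation*}

\subsection{New families of rogue waves}
The simplest new solutions have $N=0$, in which case $\tau_n$ is a Fredholm determinant. Since $0<K\le1/2$ and $l^{l/2}\le l!$, Hadamard's inequality gives $|\tau_0-1|\le\sum_{l\ge1}(\|\mu\|/2)^l$, where $\|\mu\|$ is the total variation. Hence $\tau_0$ has no zeros when $\|\mu\|<1$. In particular, the choice
\begin{equation*}
N=0,\qquad d\mu=\tfrac14\mathbf 1_{[-1,1]}(y)\,dy
\end{equation*}
gives a nonsingular rogue wave that is not rational.

The rational waves satisfy $\wrat-1=O(|X|^{-1})$. The new waves can decay at many other rates.

\textbf{Corollary 1.} \emph{Fix any rational data as in Theorem 1.}
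\begin{enumerate}
\item[(a)] \emph{For every $\gamma\in(0,1/2]$ there is a rogue wave (\ref{sol}) with $cR^{-\gamma}\le\sup_{|X|\ge R}|w-1|\le CR^{-\gamma}$ for all large $R$, where $c,C>0$.}
\item[(b)] \emph{For every positive function $h$ with $h(R)\to0$ as $R\to\infty$, there is a rogue wave (\ref{sol}) for which $|w(X)-1|/h(|X|)$ is unbounded as $|X|\to\infty$.}
\end{enumerate}
\emph{If $\sigma_0$ has no real zeros, these waves can be chosen nonsingular and arbitrarily close to $\wrat$ uniformly on $\R^2$.}

\emph{Proof.} Let $\chi\ge0$ be smooth, even and supported in $[-1/2,1/2]$, with $\chi(0)=1$, and let $\delta>0$. The oscillatory integral estimate (\ref{vdC}) below applies on this interval.

For (a), take $d\mu=\delta\chi(y)|y|^{2\gamma-1}dy$. The region $|y|\le|X|^{-1/2}$ contributes $O(|X|^{-\gamma})$ to $\varepsilon(X)$. Outside it, the amplitude has supremum and variation $O(|X|^{1/2-\gamma})$, so (\ref{vdC}) gives the same bound. Thus $\varepsilon$, and likewise $v$, is $O(|X|^{-\gamma})$. The substitution $s=2\cosh y-2$ gives
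\begin{equation*}
v(x,0)=e^{2\ii x}\int_0^\infty e^{\ii xs}s^{\gamma-1}g(s)\,ds\sim\delta\,\Gamma(\gamma)e^{\ii\pi\gamma/2}e^{2\ii x}x^{-\gamma},\qquad x\to+\infty ,
\end{equation*}
where $g$ is smooth and compactly supported with $g(0)=\delta$ (see \cite[Sec.~2.8]{Erdelyi}). Theorem 2 now gives both bounds.

For (b), choose $t_j\ge16^j$ with $t_{j+1}\ge2t_j$ and $h(t_j)\le4^{-j}$, and take
\begin{equation*}
d\mu=\delta\chi(y)\sum_{j\ge1}2^{-j}e^{-\ii\omega(y)t_j}\,dy .
\end{equation*}
At $X=(0,t_j)$, the $j$-th term contributes $\delta2^{-j}\int e^y\chi\,dy$ to $v$ and $O(2^{-j})$ to $\varepsilon$. By (\ref{vdC}), all other terms together contribute $O(t_j^{-1/2})$. Theorem 2 gives $w(0,t_j)-1=\delta2^{-j}\int e^y\chi\,dy+O(4^{-j})$, which proves (b).

If $\sigma_0$ has no real zeros, then $|\sigma_0|\ge c(1+|X|)^d$. The bound (\ref{Had}) below gives $|\tau_n-\sigma_n|\le C\delta(1+|X|)^d$ for $\delta\le1$, and the same for $x$-derivatives. The last statement follows by taking $\delta$ small. $\blacksquare$

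The new waves need not be small, nor have long spatial tails.

\textbf{Corollary 2.} \emph{For every $H>1$ there is a nonsingular non-rational rogue wave with $\max|u|=H$ and the following properties at each fixed time. The function $w-1$ decays faster than any power of $|x|$, and its Fourier transform is supported in the stable band $[2,\infty)$.}

\emph{Proof.} Take $N=0$ and $d\mu=c\rho\,dy$ with $c\ge0$. Here $\rho\ge0$ is smooth, even, nonzero and compactly supported away from $y=0$. On its support $k'(y)\ne0$, so repeated integration by parts in $y_1$ in (\ref{tau}) gives the rapid decay in $x$.

By (\ref{vdC}) and (\ref{tauexp}) below, if we take the support of $\rho$ inside $[-1/2,1/2]$, then $\tau_n\to1$ as $|X|\to\infty$ uniformly for bounded $c$. Hence the set of $c$ for which $\tau_0$ has a real zero is closed, and it does not contain $0$. It is also nonempty. Indeed, $\tau_0(0,0)=\det(1-cK)$ on $L^2(\rho\,dy)$, and the symmetric kernel $K>0$ has a positive eigenvalue. Let $c_*>0$ be the least element of this set.

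On $[0,c_*)$ the height $\sup|w|$ is continuous in $c$, and it equals $1$ at $c=0$. It is unbounded, since otherwise $w$ would be bounded at $c=c_*$, contrary to Lemma 2 below. So it takes every value $H>1$.

Finally, fix $t$. The function $\tau_0(\cdot,t)$ is bounded and holomorphic in $\Im x>0$. By its Poisson representation it tends to $1$ at infinity in the closed half-plane, uniformly for bounded $c$. By the argument principle, its number of zeros there is constant for $c<c_*$, and hence is zero. Thus $w-1$ is holomorphic in $\Im x>0$, and it is $O(e^{-2\Im x})$ by (\ref{upper}). The Paley--Wiener theorem gives the support. $\blacksquare$

\section{Derivation of rogue waves}\label{s:der}
We look for solutions of the bilinear system
\begin{equation}\label{bil}
(D_x^2+2)\tau_0\cdot\tau_0=2\tau_1\tau_{-1},\qquad (D_x^2-\ii D_t)\tau_1\cdot\tau_0=0,
\end{equation}
where $D$ is Hirota's operator. Suppose also that
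\begin{equation}\label{red}
\bar\tau_{-n}=\pm\tau_n
\end{equation}
with a sign independent of $n$. Then $w=\tau_1/\tau_0$ has $\bar w=\tau_{-1}/\tau_0$, and division of (\ref{bil}) by $\tau_0^2$ gives Eq.~(\ref{weq}).

\subsection{Solutions of the bilinear system}
We need three properties of $\sigma_n$. They are essentially contained in \cite{OY,YY2}. We include the proof because we use them for arbitrary complex parameters.

\textbf{Lemma 1.} \emph{Let $\alpha,\beta$ be odd series with complex coefficients.}
\begin{enumerate}
\item[(a)] \emph{The determinant $\sigma_n$ is unchanged if (\ref{gen}) is multiplied by an even series in $\kappa$, or in $\lambda$, with constant term $1$.}
\item[(b)] \emph{It is a polynomial of total degree $d$ in $x$, $t$ and finitely many coefficients of $\alpha,\beta$. Its part of degree $d$ in $X$ is $L(X)=c_0(x-2\ii t)^{d_1}(x+2\ii t)^{d_2}$, where $c_0\neq0$ depends only on $I$ and $J$.}
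\item[(c)] \emph{$\bar\sigma_{-n}(X;\alpha,\beta)=\pm\sigma_n(X;-\alpha^*,-\beta^*)$, with a sign depending only on $I$ and $J$.}
\end{enumerate}

\emph{Proof.} If $i\in I$ and $i\ge2$, then $i-2\in I$, and the same holds for $J$. So the multiplications in (a) are unitriangular row or column operations.

For (b), use the expansion
\begin{equation*}
\sech\frac{\kappa-\lambda}2=\sech\frac\kappa2\,\sech\frac\lambda2\,\sum_{\nu\ge0}\Big(\tanh\frac\kappa2\tanh\frac\lambda2\Big)^\nu .
\end{equation*}
It gives $m_{ij}^{(n)}=\sum_\nu\Phi_{i\nu}\Psi_{j\nu}$. Here $\Phi_{i\nu}$ vanishes for $\nu>i$, and otherwise has total degree $i-\nu$, with leading part $2^{-\nu}(x-2\ii t)^{i-\nu}/(i-\nu)!$ in $X$. The same holds for $\Psi_{j\nu}$ with $x+2\ii t$. In the Cauchy--Binet formula, the highest degree comes only from $\nu=0,\dots,N-1$. The first factor of that term has degree $\sum_{i\in I}i-N(N-1)/2=d_1$. Its leading coefficient is a nonzero multiple of the Vandermonde determinant of $I$. The second factor is treated in the same way.

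For (c), apply the bar to (\ref{gen}) and replace $(n,\kappa,\lambda)$ by $(-n,-\kappa,-\lambda)$. The result is (\ref{gen}) with parameters $-\alpha^*,-\beta^*$. $\blacksquare$

The functions $K$ and $z^{\pm1}$ are bounded and holomorphic when their arguments lie in the strip $|\Im y|\le1$. Lemma 1(b) and Hadamard's inequality therefore give
\begin{equation}\label{Had}
|F_n(y_1,\dots,y_l;X)|\le C^{l}\,l^{l/2}(1+|X|)^d,\qquad |\Im y_j|\le1,\quad X\in\mathbb C^2,\quad l\ge1 .
\end{equation}
By Cauchy's estimates, each fixed derivative of $F_n$ obeys a bound of the same form for real $y_j$. With (\ref{adm}), this shows that (\ref{tau}) converges locally uniformly together with all its derivatives.

Since $k(y)\ge2$, the function $\tau_n(\cdot,t)$ is holomorphic in $\Im x>0$ and continuous up to the real axis, with
\begin{equation}\label{upper}
\tau_n-\sigma_n=O\big((1+|X|)^de^{-2\Im x}\big).
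\end{equation}
In particular $\tau_0(\cdot,t)$ is not identically zero, so it cannot vanish on a real interval.

To prove (\ref{bil}) we use the Gram determinant lemma of Ohta and Yang \cite[Sec.~3.1]{OY}. Suppose that functions of $x_{-1},x_1,x_2$ satisfy
\begin{equation}\label{OYrel}
\begin{gathered}
\partial_{x_1}G_{ij}^{(n)}=\varphi_i^{(n)}\psi_j^{(n)},\qquad
\partial_{x_2}G_{ij}^{(n)}=\varphi_i^{(n+1)}\psi_j^{(n)}+\varphi_i^{(n)}\psi_j^{(n-1)},\qquad
\partial_{x_{-1}}G_{ij}^{(n)}=-\varphi_i^{(n-1)}\psi_j^{(n+1)},\\
G_{ij}^{(n+1)}=G_{ij}^{(n)}+\varphi_i^{(n)}\psi_j^{(n+1)},\qquad
\partial_{x_r}\varphi_i^{(n)}=\varphi_i^{(n+r)},\qquad
\partial_{x_r}\psi_j^{(n)}=-\psi_j^{(n-r)}\quad(r=-1,1,2).
\end{gathered}
\end{equation}
The lemma states that $\Delta_n=\det(G^{(n)}_{ij})$ then satisfies
\begin{equation}\label{OYbil}
(D_{x_1}D_{x_{-1}}-2)\Delta_n\cdot\Delta_n=-2\Delta_{n+1}\Delta_{n-1},\qquad (D_{x_1}^2-D_{x_2})\Delta_{n+1}\cdot\Delta_n=0 .
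\end{equation}
The relations (\ref{OYrel}) hold for
\begin{equation*}
\varphi^{(n)}=p^ne^{x_{-1}/p+px_1+p^2x_2},\qquad \psi^{(n)}=(-q)^{-n}e^{x_{-1}/q+qx_1-q^2x_2},\qquad G^{(n)}(p,q)=\frac{\varphi^{(n)}\psi^{(n)}}{p+q}.
\end{equation*}
They persist when we apply linear functionals in $p$ and in $q$, and when we add constants to the matrix elements.

First let $\mu=\sum_{j=1}^Mc_j\delta_{y_j}$ with distinct $y_j$, and put $p_j=\ii e^{y_j}$ and $q_j=\ii e^{-y_j}$. We form a matrix of size $N+M$ from $G^{(n)}(p,q)$ as follows.
\begin{itemize}
\item For the row $i\in I$, set $p=e^\kappa$, multiply by $e^{\kappa/2+\alpha(\kappa)}$ and take the coefficient of $\kappa^i$. For the last $M$ rows, set $p=p_j$.
\item For the column $j\in J$, set $q=e^\lambda$, multiply by $e^{\lambda/2+\beta(\lambda)}$ and take the coefficient of $\lambda^j$. For the last $M$ columns, set $q=q_j$ and multiply by $-\ii(-1)^Nc_j$.
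\item Add the identity matrix to the lower right $M\times M$ block.
\end{itemize}
Expansion with respect to this identity matrix writes $\Delta_n$ as a sum of minors, one for each subset $S\subset\{1,\dots,M\}$. In each minor we take the Schur complement of the block indexed by $S$. By Cauchy's determinant formula, this multiplies $G^{(n)}(p,q)$ by the product over $j\in S$ of the factors
\begin{equation}\label{Miwa}
\frac{(p-p_j)(q-q_j)}{(p+q_j)(q+p_j)}=-e^{\alpha^{y_j}(\kappa)+\beta^{y_j}(\lambda)},\qquad p=e^\kappa,\quad q=e^\lambda .
\end{equation}

Now translate $x_1$ and $x_{-1}$ by the same amount $s$. Since $q_j=-1/p_j$, the determinant of the block indexed by $S$ is unchanged. The function $G^{(n)}(e^\kappa,e^\lambda)$ is multiplied by $e^{2s(\cosh\kappa+\cosh\lambda)}$. By the row and column operations of Lemma 1(a), each minor is multiplied by $e^{4Ns}$. Hence
\begin{equation*}
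(\partial_{x_1}+\partial_{x_{-1}})\Delta_n=4N\Delta_n ,
\end{equation*}
and $D_{x_1}D_{x_{-1}}$ can be replaced by $-D_{x_1}^2$ in (\ref{OYbil}).

Set $x_{-1}=0$, $x_1=x$ and $x_2=-\ii t$. Then
\begin{equation*}
\varphi^{(n)}(p_j)\psi^{(n)}(q_j)=(-e^{2y_j})^ne^{\ii\theta(y_j)},\qquad \frac1{p_i+q_j}=-\ii\,e^{(y_j-y_i)/2}K(y_i,y_j).
\end{equation*}
With (\ref{Miwa}) and Lemma 1(a), the sum over $S$ becomes $\Delta_n=\big((-1)^ne^{2x}/2\big)^N\tau_n$. The prefactor cancels from the bilinear equations. So (\ref{bil}) holds for every finitely supported measure, symmetric or not.

For general $\mu$, choose Borel maps $\pi_r:\R\to\R$ with finite range such that $|\pi_r(y)|\le|y|$ and $\pi_r(y)\to y$. By (\ref{Had}) and dominated convergence, the series for the image measures $(\pi_r)_*\mu$ converge to $\tau_n$, and so do their derivatives. This proves (\ref{bil}).

\subsection{Nonlocal reduction condition}
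We have $z(-y)=-z(y)^*$, and therefore $\alpha^{-y}=-(\alpha^y)^*$ and $\beta^{-y}=-(\beta^y)^*$. The bar sends $(-e^{2y})^{-n}e^{\ii\theta(y)}$ to $(-e^{-2y})^ne^{\ii\theta(-y)}$, and $K(-y,-y')=K(y,y')$. Apply the bar to the series for $\tau_{-n}$ and substitute $y_j\to-y_j$. Lemma 1(c) and the symmetry in (\ref{adm}) give (\ref{red}). Thus (\ref{sol}) solves Eq.~(\ref{PTNLS}).

The zeros of $\tau_0$ give true singularities, in the following sense.

\textbf{Lemma 2.} \emph{Fix $t$. If $w(\cdot,t)$ is bounded on the set where $\tau_0(\cdot,t)\neq0$, then $\tau_0(\cdot,t)$ has no real zeros.}

\emph{Proof.} This set is open, nonempty and symmetric in $x$. On each of its component intervals, the first equation in (\ref{bil}) reads $(\ln\tau_0)_{xx}=w\bar w-1$. The right side is bounded, so $\ln\tau_0$ stays bounded near any finite endpoint. Hence there is no finite endpoint. $\blacksquare$

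\subsection{Boundary conditions and proofs of Theorems 1 and 2}
We write $\tau_n[\mu]$ and $v[\mu]$ when the measure varies. The rational data are fixed.

\textbf{Lemma 3.} \emph{Let $\mu,\mu'$ satisfy the moment condition in (\ref{adm}), but not necessarily the symmetry. If $\tau_1[\mu]\tau_0[\mu']=\tau_0[\mu]\tau_1[\mu']$ on $\R^2$, then $\mu=\mu'$.}

\emph{Proof.} Suppose that $\nu=\mu-\mu'\ne0$, and let $k_0$ be the minimum of $k(y)$ on its support. Write the hypothesis as
\begin{equation*}
\big(\tau_1[\mu]-\tau_1[\mu']\big)\tau_0[\mu']-\big(\tau_0[\mu]-\tau_0[\mu']\big)\tau_1[\mu']=0,
\end{equation*}
and expand it, telescoping the differences $\mu^{\otimes l}-\mu'^{\otimes l}$. By (\ref{Had}), the expansion converges in the sense of tempered distributions. Every term contains an integration against $\nu$. Terms with any further integration have space-time Fourier transforms supported in $k\ge k_0+2$. By Lemma 1(b), the remaining terms add up to
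\begin{equation*}
\int P(X,y)e^{\ii\theta(y)}\,d\nu(y),\qquad P(X,y)=e^yL(X)^2+(\text{terms of degree}<2d\text{ in }X).
\end{equation*}
Hence every test function $\phi(k,\omega)$ supported in $k<k_0+2$ satisfies
\begin{equation*}
\int\big[P(-\ii\nabla,y)\phi\big]\big(k(y),\omega(y)\big)\,d\nu(y)=0 .
\end{equation*}

The dispersion curve is the zero set of $\Omega(k,\omega)=k-2\cosh\big(\frac12\operatorname{arsinh}\frac\omega2\big)$. Take $\phi=\Omega^{2d}\phi_0$. All derivatives of $\phi$ of order less than $2d$ vanish on the curve, and we obtain
\begin{equation*}
\int e^y\,L(\nabla\Omega)^2\,\phi_0\,d\nu=0 .
\end{equation*}
The polynomial $L$ does not vanish at nonzero real vectors, and $\phi_0$ is an arbitrary test function supported in $k<k_0+2$. So $\nu$ vanishes where $k(y)<k_0+2$, a contradiction. $\blacksquare$

\emph{Proof of Theorem 1(iii).} The first statement is Lemma 3. Suppose $w$ is rational. For all but finitely many $t$, the difference $w-\wrat$ is then a rational function of $x$. By (\ref{upper}) it is exponentially small as $x\to\ii\infty$, so it vanishes. Lemma 3 with $\mu'=0$ gives $\mu=0$.

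\emph{Proof of Theorem 1(i).} Take any sequence with $|X_j|\to\infty$. After passing to a subsequence, the functions $e^{\ii\theta(y)}$ evaluated at $X_j$ converge weak-$*$ in $L^\infty(|\mu|)$ to some $g$. Their $l$-fold tensor products converge weak-$*$ to $g^{\otimes l}$, because product functions span a dense subspace of $L^1(|\mu|^{\otimes l})$. By Lemma 1(b), the ratio $F_n(y_1,\dots,y_l;X+X_j)/\sigma_0(X_j)$ tends to the determinant of $K$, uniformly in $y_1,\dots,y_l$. Using (\ref{Had}) to sum over $l$, we obtain for each $X$
\begin{equation}\label{limit}
v(X+X_j)\to v[g\mu](X),\qquad \frac{\tau_n(X+X_j)}{\sigma_0(X_j)}\to\tau_n^\circ[g\mu](X),
\end{equation}
where $\tau^\circ_n$ denotes the series (\ref{tau}) with $N=0$.

If $v\to0$, then $v[g\mu]\equiv0$. Uniqueness of Fourier transforms gives $g\mu=0$, so $\tau_n(X_j)/\sigma_0(X_j)\to1$. Every sequence has such a subsequence. Hence $\tau_n/\sigma_0\to1$, and (\ref{BC}) holds.

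Conversely, assume (\ref{BC}). By (\ref{limit}), $\tau^\circ_1[g\mu]=\tau^\circ_0[g\mu]$ wherever the latter is nonzero. That set is dense by (\ref{upper}), so the equality holds everywhere. Lemma 3 with $N=0$ and $\mu'=0$ gives $g\mu=0$. Thus $v(X_j)\to0$ along the subsequence, and it follows that $v\to0$.

\emph{Proof of Theorem 1(ii).} We have $k'\omega''-k''\omega'=8\cosh y\,(2\sinh^2y-1)$. Let $Q$ be a compact interval avoiding the two zeros of this function, for example $[-1/2,1/2]$. On $Q$ we have $|\theta'|+|\theta''|\ge c|X|$ and $|\theta''|+|\theta'''|\le C|X|$. So $Q$ splits into a bounded number of intervals, on each of which $|\theta'|$ or $|\theta''|$ is at least $c|X|/4$. Integration by parts and van der Corput's lemma \cite[Ch.~VIII]{Stein} give
\begin{equation}\label{vdC}
\Big|\int_{Q'}e^{\ii\theta(y)}\,dy\Big|\le C|X|^{-1/2}\qquad\text{for all intervals } Q'\subset Q .
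\end{equation}
Indicator functions of such intervals span a dense subspace of $L^1(\R)$. Hence $v\to0$ for every absolutely continuous $\mu$, and (i) applies. This completes the proof of Theorem 1.

\emph{Proof of Theorem 2.} Let $F$ be a function with $|F|+|F'|\le e^{2|y|}$. Integration by parts gives
\begin{equation}\label{ibp}
\Big|\int Fe^{\ii\theta}\,d\mu\Big|\le\varepsilon(X)\int\Big|\Big(\frac{F}{\cosh3y}\Big)'\Big|\,dy\le C\varepsilon(X).
\end{equation}
In the terms of (\ref{tau}) with $l\ge2$, perform this integration by parts in both $y_1$ and $y_2$. By (\ref{Had}), these terms add up to $O(\varepsilon^2|X|^d)$ for large $|X|$. In the term $l=1$ we have $F_n/\sigma_0=K(y,y)+O(|X|^{-1})$ uniformly in the strip $|\Im y|\le1$, and (\ref{ibp}) applies to the error. Therefore
\begin{equation}\label{tauexp}
\frac{\tau_n}{\sigma_0}=\frac{\sigma_n}{\sigma_0}+v_n+O\big(\varepsilon^2+\varepsilon|X|^{-1}\big),\qquad
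v_n=-\int\frac{(-e^{2y})^n}{2\cosh y}\,e^{\ii\theta}\,d\mu=O(\varepsilon).
\end{equation}
The constants are uniform when $\mu$ is replaced by $c\mu$ with $c$ bounded. Since $v_1-v_0=v$ and $\wrat=1+O(|X|^{-1})$, division gives (\ref{far}).

\subsection{One-sided profiles and proof of Theorem 3}
For $m\ge2$ and $Z\ge2$, let $W_m(Z)$ be the space of functions
\begin{equation*}
h(x)=\int_Z^\infty\hat h(\zeta)e^{\ii\zeta x}\,d\zeta,\qquad \|h\|_m=\operatorname*{ess\,sup}_\zeta\zeta^m|\hat h(\zeta)|<\infty .
\end{equation*}
The bar acts on $\hat h$ by complex conjugation. Assume that $f=0$ on $(0,2)$, and put $a=w_0-1$. Multiplication by $a$ or $\bar a$ maps $W_m(Z)$ to $W_m(Z+2)$, with norm bounded independently of $Z$. Below, constants may depend on $m$ and $a$, but not on $Z$ or $y$. We write $s=e^y$, so that $k=s+1/s$.

\emph{Step 1: eigenfunctions.} We seek $A(x,y)$ and $B(x,y)$ in $1+W_m(2)$ satisfying the spectral problem
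\begin{equation}\label{Lax}
A_x=-\frac{\ii}{s}(A-w_0B),\qquad B_x=\ii s(\bar w_0A-B).
\end{equation}
After Fourier transformation, this is equivalent to
\begin{equation}\label{Qeq}
\binom AB=\binom11+\mathcal Q\binom AB,\qquad
\mathcal Q\binom AB=\binom{P_0(\bar aA)+P_1(aB)}{P_2(\bar aA)+P_0(aB)},
\end{equation}
where $P_0,P_1,P_2$ are the Fourier multipliers
\begin{equation*}
P_0=\frac1{\zeta(\zeta+k)},\qquad P_1=\frac{1+\zeta/s}{\zeta(\zeta+k)},\qquad P_2=\frac{1+\zeta s}{\zeta(\zeta+k)} .
\end{equation*}
All three are at most $1$ for $\zeta\ge2$. Moreover $P_0\le1/\zeta$, while $P_1\le1/\zeta$ if $s\ge1$ and $P_2\le1/\zeta$ if $s\le1$. So on $W_m(Z)^2$, all entries of $\mathcal Q$ have norm $O(1/Z)$, except for one bounded off-diagonal entry. It follows that $\mathcal Q^2$ maps $W_m(Z)^2$ to $W_m(Z+4)^2$ with norm at most $C/Z$. The Neumann series for (\ref{Qeq}) therefore converges at a factorial rate, uniformly in $y$ and for any size of $a$.

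The solution is unique among pairs for which $A-1$ and $B-1$ have integrable transforms supported in $[2,\infty)$. Indeed, each application of $\mathcal Q$ raises the lower edge of the spectrum by $2$. Uniqueness and the symmetry of (\ref{Lax}) give $B(x,y)=\bar A(x,-y)$. Finally, dividing the transforms of (\ref{Lax}) by $\zeta\ge2$ gives
\begin{equation}\label{AB}
\|s(A-1)\|_m+\|s^{-1}(B-1)\|_m\le C .
\end{equation}

\emph{Step 2: the measure.} We construct a density $\rho$ such that
\begin{equation}\label{rhoeq}
a=\int e^{\ii kx}\,sA\,\rho\,dy,\qquad \bar a=\int e^{\ii kx}\,s^{-1}B\,\rho\,dy .
\end{equation}
For $h=(h_1,h_2)\in W_m(Z)^2$, define
\begin{equation*}
\rho_h(y)=\operatorname{sgn}(y)\,\frac{s\,\hat h_1(k)-s^{-1}\hat h_2(k)}{k}.
\end{equation*}
Then $|\rho_h|\le k^{-m}\max_j\|h_j\|_m$. Adding the contributions of $\pm y$ and changing variables to $k$, we find
\begin{equation*}
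h=\int e^{\ii kx}\,(s,\ s^{-1})\,\rho_h\,dy .
\end{equation*}
So $\rho=\rho_h$ solves (\ref{rhoeq}) if $h+\mathcal Th=(a,\bar a)$, where
\begin{equation*}
\mathcal Th=\int e^{\ii kx}\,\big(s(A-1),\ s^{-1}(B-1)\big)\,\rho_h\,dy .
\end{equation*}
The transform of $\mathcal Th$ vanishes for $\zeta<Z+2$. By (\ref{AB}), for larger $\zeta$ it is bounded by
\begin{equation*}
C\|h\|_m\int_Z^{\zeta-2}\frac{k^{-m}(\zeta-k)^{-m}}{\sqrt{k^2-4}}\,dk
\le\frac{C\|h\|_m}{\zeta^{m}}\int_Z^{\zeta-2}\frac{k^{-m}+(\zeta-k)^{-m}}{\sqrt{k^2-4}}\,dk
\le\frac{C\|h\|_m}{Z\zeta^m}.
\end{equation*}
Hence $\|\mathcal T^j\|\le C^j/j!$, and the series $h=\sum_{j\ge0}(-\mathcal T)^j(a,\bar a)$ converges for every $m$. The relation $B(x,y)=\bar A(x,-y)$ shows that $\mathcal T$ preserves pairs of the form $(h_1,\bar h_1)$. For such pairs $\rho_h(-y)=\rho_h(y)^*$. So $d\mu=\rho\,dy$ is admissible.

\emph{Step 3: the determinants.} In this step a prime denotes evaluation at $y'$. Define
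\begin{equation*}
\tilde A=1+\int\frac{s'\,e^{\ii k'x}A'\rho'}{1+ss'}\,dy',\qquad
\tilde B=1+\int\frac{s\,e^{\ii k'x}B'\rho'}{1+ss'}\,dy' .
\end{equation*}
From (\ref{Lax}) we have
\begin{equation*}
(e^{\ii kx}A)_x=\ii e^{\ii kx}(sA+w_0B/s),\qquad (e^{\ii kx}B)_x=\ii e^{\ii kx}(s\bar w_0A+B/s).
\end{equation*}
Using these identities, we compute
\begin{align*}
\tilde A_x+\frac\ii s(\tilde A-w_0\tilde B)&=\frac\ii s\Big(\int e^{\ii k'x}s'A'\rho'\,dy'-a\Big),\\
\tilde B_x-\ii s(\bar w_0\tilde A-\tilde B)&=\ii s\Big(\int e^{\ii k'x}\frac{B'}{s'}\rho'\,dy'-\bar a\Big).
\end{align*}
Both right sides vanish by (\ref{rhoeq}). The uniqueness in Step 1 gives $\tilde A=A$, that is,
\begin{equation*}
(1-\mathcal K)A=1,\qquad \mathcal K(y,y')=\frac{s'e^{\ii k'x}\rho'}{1+ss'} .
\end{equation*}

Now $K(y,y')=\sqrt{ss'}/(1+ss')$, and a Fredholm series is unchanged when its kernel is multiplied by a power of $s/s'$. So for $N=0$ and $t=0$ we have $\tau_0=\det(1-\mathcal K)$ and $\tau_1=\det(1+ss'\mathcal K)$. The kernel $ss'\mathcal K$ differs from $-\mathcal K$ by the rank-one kernel $s'e^{\ii k'x}\rho'$. Wherever $\tau_0(x,0)\neq0$, the rank-one perturbation formula gives
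\begin{equation*}
\frac{\tau_1}{\tau_0}=1+\int e^{\ii kx}s\rho\,\big[(1-\mathcal K)^{-1}1\big]\,dy=1+\int e^{\ii kx}sA\rho\,dy=w_0 .
\end{equation*}
Since $w_0$ is bounded, Lemma 2 shows that $\tau_0(\cdot,0)$ has no zeros. With Theorem 1(ii), this proves part (i).

\emph{Step 4: the converse.} Let $w$ be a nonsingular rogue wave with profile (\ref{w0}). Appendix A shows that its spectrum stays one-sided, and Appendix B then shows that $f=0$ on $(0,2)$. Let $w_\mu$ be the solution from part (i). The zero set of its function $\tau_0$ is compact and misses the line $t=0$.

Suppose this set is nonempty, and take a point $(x_*,t_*)$ in it with $|t_*|$ minimal. On each strip $|t|\le T<|t_*|$, both $w_\mu$ and $\partial_xw_\mu$ are bounded. So $w_\mu=w$ there, by the uniqueness in Appendix A. By continuity, $w_\mu(\cdot,t_*)$ equals the bounded function $w(\cdot,t_*)$ wherever it is defined. This contradicts Lemma 2. Hence $\tau_0$ has no zeros, and $w_\mu=w$ everywhere. Theorem 3 is proved.

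\section{Conclusions and Discussions}
We have shown that every rational rogue wave of \cite{YY2} is the member $\mu=0$ of an infinite-dimensional family of solutions of the nonlocal NLS equation. A member of this family is a rogue wave exactly when its associated linear wave vanishes at infinity. In particular, the boundary condition (\ref{BC}) forces neither rationality nor any rate of decay. Among the one-sided profiles (\ref{w0}), our formula gives all nonsingular rogue waves, and these contain no modulationally unstable wave numbers, although they can be arbitrarily high.

The construction does not transfer to the local NLS equation, because ordinary complex conjugation reverses wave numbers and so destroys one-sidedness. For the nonlocal equation, we do not claim that (\ref{sol}) exhausts all rogue waves. For instance, the reflection $x\to-x$ gives a second family built on negative wave numbers, and profiles with continuous spectrum on both sides are outside the scope of Theorem 3.

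\begin{center}
\textbf{Appendix A: Uniqueness and persistence of one-sided spectrum}
\end{center}

Let $w_1,w_2$ be classical solutions of (\ref{weq}) on a strip $|t|\le T$ that agree at $t=0$. Assume that they and their first $x$-derivatives are bounded. Their difference $e$ satisfies
\begin{equation*}
\big|\partial_t|e|^2-2\partial_x\Im(e^*e_x)\big|\le C\big(|e(x,t)|^2+|e(-x,t)|^2\big).
\end{equation*}
Put $E(t)=\int|e|^2\sech(x/R)\,dx$. Since $e_x$ is bounded, the flux term contributes at most $CR^{-1}\int|e|\sech(x/R)\,dx\le CR^{-1/2}E^{1/2}$. The weight is even, so
\begin{equation*}
E(t)\le C\Big|\int_0^t\big(E(t')+R^{-1}\big)\,dt'\Big| .
\end{equation*}
Gronwall's inequality gives $E\le C/R$. Letting $R\to\infty$, we obtain $w_1=w_2$.

Now let $w$ be a nonsingular rogue wave with profile (\ref{w0}). It is bounded by (\ref{BC}), and $a=w-1$ satisfies
\begin{equation*}
\ii a_t=a_{xx}+2(1+a)(a+\bar a+a\bar a).
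\end{equation*}
For $m\ge3$, let $H^m_+$ be the subspace of the Sobolev space $H^m(\R)$ with spectrum in $[0,\infty)$. It is preserved by products, by the bar and by the free Schr\"odinger group. Picard iteration therefore gives a local solution in $H^m_+$, and it agrees with $a$ by the uniqueness just proved. The $H^m$ norm of the nonlinear term is at most $C(\|a\|_\infty)\|a\|_{H^m}$. Since $a$ is bounded, Gronwall's inequality continues this solution for all time. Thus $a\in C(\R;H^m_+)$ for every $m$.

\begin{center}
\textbf{Appendix B: Absence of unstable wave numbers}
\end{center}

Let $w$ be the rogue wave of Appendix A, and fix $k_0\in(0,2)$. We show that $f=0$ on $(0,k_0)$. The linearized equation is elliptic at these wave numbers, and the proof is a Liouville argument.

First replace $w(x,t)$ by $w(x+\ii Y,t)$ with $Y>0$. This is convolution with the Poisson kernel, which is multiplicative on $H^m_+$ and commutes with the bar. So it preserves (\ref{weq}) and (\ref{BC}), and it multiplies $f$ by $e^{-kY}$. By (\ref{BC}), the new $w$ tends to $1$ uniformly on $\R^2$ as $Y\to\infty$. All its derivatives are bounded, by Cauchy's estimates and the equation.

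Given $\eta\in(0,1)$, we can therefore choose $Y$ so that $|w-1|\le1/2$ and $\phi=\ln w$ satisfies $|\phi_x|\le\eta$. Put $r=w\bar w-1$. Both $\phi$ and $r$ belong to $C(\R;H^m_+)$, and Eq.~(\ref{weq}) gives
\begin{equation*}
\ii\phi_t-\phi_{xx}-2r=\phi_x^2,\qquad \ii r_t+r_{xx}-2\phi_{xx}=2(r\phi_x)_x .
\end{equation*}

For $F\in L^2(\R^2)$ with spectrum in $k\ge0$, let $\low F$ be the $L^2$ norm of the part of $F$ with $0\le k\le k_0$. Then $\low{F_x}\le2\low F$. If $G$ is bounded and holomorphic in $\Im x>0$, then
\begin{equation}\label{mult}
\low{GF}\le\|G\|_\infty\low F ,
\end{equation}
because the part of $F$ with $k>k_0$ does not contribute to the left side.

For $R\ge1/\eta$, introduce the weight and the weighted unknowns
\begin{equation*}
h=\frac1{(1-\ii x/R)(1-\ii t/R)},\qquad U=h\phi,\qquad V=hr .
\end{equation*}
The functions $U,V$ and their derivatives lie in $L^2(\R^2)$ and have spectrum in $k\ge0$. They satisfy
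\begin{equation}\label{UV}
\ii U_t-U_{xx}-2V=E_1,\qquad \ii V_t+V_{xx}-2U_{xx}=\partial_xE_2+E_3,
\end{equation}
where
\begin{gather*}
E_1=h\phi_x^2+\ii h_t\phi-2h_x\phi_x-h_{xx}\phi,\qquad E_2=2\phi_xV,\\
E_3=-2h_xr\phi_x+\ii h_tr+2h_xr_x+h_{xx}r-4h_x\phi_x-2h_{xx}\phi .
\end{gather*}

Put $\mathcal D=\low{U_x}+\low V$ and $\delta=R^{-1}\|U\|_{L^2}$. The ratios $h_x/h$, $h_t/h$ and $h_{xx}/h$ are holomorphic in $\Im x>0$, where they are bounded by $1/R$, $1/R$ and $2/R^2$. Write $h\phi_x=U_x-(h_x/h)U$ and $hr_x=V_x-(h_x/h)V$. Then (\ref{mult}) gives, with absolute constants,
\begin{equation}\label{Ebounds}
\low{E_1}\le C(\eta\mathcal D+\delta),\qquad \low{E_2}\le2\eta\mathcal D,\qquad \low{E_3}\le\frac CR(\mathcal D+\delta).
\end{equation}

Take the space-time Fourier transform of (\ref{UV}). Multiply the first equation by $\hat V^*$ and the second by $\hat U^*$, and subtract the real parts. The temporal frequency cancels, leaving
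\begin{equation*}
2k^2|\hat U|^2+2|\hat V|^2-2k^2\Re(\hat U\hat V^*)=\Re\big[(\ii k\hat E_2+\hat E_3)\hat U^*-\hat E_1\hat V^*\big].
\end{equation*}
For $k\ge0$ the left side is at least $(2-k)(k^2|\hat U|^2+|\hat V|^2)$. Integrating over $0\le k\le k_0$ and all frequencies, and using (\ref{Ebounds}), we get
\begin{equation*}
(2-k_0)\mathcal D^2\le C\big(\eta\mathcal D^2+\delta\mathcal D+\delta^2\big).
\end{equation*}
Choose $\eta$ so that $C\eta<(2-k_0)/2$. Then $\mathcal D\le C'\delta$ with $C'$ independent of $R$.

By (\ref{BC}) and dominated convergence,
\begin{equation*}
\delta^2=\iint\frac{|\phi(Rx,Rt)|^2}{(1+x^2)(1+t^2)}\,dx\,dt\to0\qquad\text{as }R\to\infty .
\end{equation*}
Meanwhile $U_x\to\phi_x$ as tempered distributions. So the Fourier transform of $\phi_x$ vanishes for $k<k_0$. Since $\phi\in C(\R;H^m_+)$, the function $\phi(\cdot,0)$ has spectrum in $[k_0,\infty)$, and so does $w(\cdot,0)-1=e^{\phi(\cdot,0)}-1$. Hence $f=0$ almost everywhere on $(0,k_0)$, for every $k_0<2$.

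\end{document}
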